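# A short proof of the ε-Nash theorem for constrained major–minor LQG mean-field games, with the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Huang and Nie proved that certain decentralized strategies form an ε-Nash equilibrium of a linear-quadratic game with one major agent, $N$ minor agents of finitely many types, and convex control constraints. We give a short, self-contained proof, including the construction of the strategies. It uses one Hilbert-space projection, one estimate for the $N$-agent system, and the completion of a square. It also removes their smallness assumption on the controlled diffusion. It improves their error $O(N^{-1/2}+\varepsilon_N)$ to $O(N^{-1}+\varepsilon_N^2)$, which is sharp. Here $\varepsilon_N$ is the error in the type proportions.

## 1. The theorem

### The game

Let $W_0,\dots,W_N$ be independent Brownian motions on $[0,T]$, with augmented filtration $\mathbb F$. Let $\mathbb F^i$ be the augmented filtration of $(W_0,W_i)$, so that $\mathbb F^0$ is that of $W_0$. For a process $y$, write
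$$\|y\|^2=\mathbb E\int_0^T|y|^2dt,\qquad \|y\|_S^2=\mathbb E\sup_{t\le T}|y(t)|^2,\qquad \mathbb E^0y(t)=\mathbb E[y(t)\mid\mathcal F^0_t].$$

Agent $0$ is the major agent and has type $0$. The minor agents $1,\dots,N$ are divided into nonempty classes $I_1,\dots,I_K$ according to type. We number them so that agent $k$ has type $k$ for $k\le K$. Fix a probability vector $(\pi_1,\dots,\pi_K)$, and put
$$N_k=|I_k|,\qquad \varepsilon_N=\max_k|N_k/N-\pi_k|.$$

Every coefficient below may depend on the type of the agent. We omit the type subscript when it is clear. Agent $i$ has a control $u_i$ with values in $\Gamma\subset\mathbb R^m$ and a state $x_i\in\mathbb R^n$. With $x^{(N)}=\frac1N\sum_{j=1}^Nx_j$, the states and costs are
$$dx_i=(Ax_i+Bu_i+Fx^{(N)}+b)\,dt+(Cx_i+Du_i+\tilde Fx^{(N)}+Hx_0+\sigma)\,dW_i,\quad x_i(0)=\xi, \tag{1}$$
$$\mathcal J_i(u)=\tfrac12\|u_i\|_R^2+\tfrac12\|x_i-\rho x^{(N)}-\eta x_0\|_Q^2. \tag{2}$$
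For the major agent, $H=0$ and $\eta=0$. The seminorms in (2) come from the forms
$$\langle u,v\rangle_R=\mathbb E\int_0^Tu'Rv\,dt,\qquad \langle e,f\rangle_Q=\mathbb E\Big[\int_0^Te'Qf\,dt+e(T)'Gf(T)\Big].$$

**Assumption (H).** The coefficients are deterministic, measurable and bounded, and $\xi,G,\rho,\eta$ are constant. The matrices $Q,G,R$ are symmetric, with $Q,G\ge0$ and $R\ge rI$ for some $r>0$. Each $\Gamma$ is nonempty, closed and convex.

Let $\mathcal V_i$ be the set of $\mathbb F$-progressive controls $v$ with values in agent $i$'s set $\Gamma$ and $\|v\|<\infty$. Let $\mathcal U_i\subset\mathcal V_i$ consist of the $\mathbb F^i$-progressive ones, which are called decentralized.

### The strategies

Let $\mathcal S^0$ be the Banach space of continuous $\mathbb F^0$-adapted $\mathbb R^n$-valued processes with $\|\cdot\|_S<\infty$. For a frozen mean field $\Phi\in\mathcal S^0$, the Hamiltonian system of agent $i$ is
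$$dz_i=(Az_i+Bu_i+F\Phi+b)\,dt+(Cz_i+Du_i+\tilde F\Phi+Hz_0+\sigma)\,dW_i,\quad z_i(0)=\xi, \tag{3a}$$
$$dp_i=-(A'p_i+C'q_i-Qe_i)\,dt+q_i\,dW_i+q_{i0}\,dW_0,\quad p_i(T)=-Ge_i(T), \tag{3b}$$
$$u_i=P_\Gamma\big[R^{-1}(B'p_i+D'q_i)\big]. \tag{3c}$$
Here $e_i=z_i-\rho\Phi-\eta z_0$ and $q_{00}=0$. The map $P_\Gamma$ is the projection onto $\Gamma$ for the inner product $u'R(t)v$. Solutions are required to be $\mathbb F^i$-progressive, with $\|z_i\|_S$, $\|p_i\|_S$, $\|q_i\|$ and $\|q_{i0}\|$ finite.

The *consistency system* consists of (3) for $i=0,\dots,K$, together with
$$\Phi=\sum_{k=1}^K\pi_k\,\mathbb E^0z_k. \tag{4}$$
It does not depend on $N$.

**Theorem.** *Assume (H).*

*(a) There is $T_0>0$, depending only on $n,m,K$ and the bounds in (H), such that the consistency system has a unique solution whenever $T\le T_0$.*

*(b) Let $T$ be arbitrary, and let $\Phi$ come from any solution of the consistency system. Then (3) determines unique controls $\bar u_i\in\mathcal U_i$ for $0\le i\le N$. For a constant $c$ independent of $N$,*
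$$\mathcal J_i(\bar u)\le\mathcal J_i(v,\bar u_{-i})+c\Big(\frac1N+\varepsilon_N^2\Big)\qquad\text{for all }0\le i\le N,\ v\in\mathcal V_i.$$

## 2. Previous results and what is new

The model and the strategies are those of Hu, Huang and Nie [1], who built on [2, 3]. We follow the numbering of the arXiv version of [1]. There, $\eta=1-\rho$ for minor agents, and the unknowns of the consistency system are called $(\alpha,\beta,\gamma)$. Their assumptions (A1)–(A4) include (H), the conditions $\pi_k>0$ and $\varepsilon_N\to0$, and the smallness condition
$$\max\big\{|G_0|^2(1+\rho_0^2),\ |G|^2(1+\rho^2+(1-\rho)^2)\big\}\cdot\max_k|D_k|^2<1. \tag{$*$}$$

Under these assumptions, [1, Theorem 4.1] gives (a), by a contraction in the adjoint variables $(p,q)$. The main result, [1, Theorem 6.3], is the resulting ε-Nash property. It is proved with error $O(N^{-1/2}+\varepsilon_N)$, for deviations in $\mathcal V_0$ and in $\mathcal U_i$, $i\ge1$. The proof uses ten lemmas. It compares finite and limiting costs separately for no deviation, a major deviation and a minor deviation, after bounding the profitable deviations.

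I know of no other proof of this theorem. The same cost-comparison scheme is used in later work on related models, such as [4, 5]. The rate $O(1/N)$ was obtained by Huang and Yang [6] for feedback strategies in an unconstrained game without a major agent, by rescaling Riccati equations.

**The simplifications.**

1. For a frozen mean field, the forward–backward system (3) is a single projection in control space. It is therefore solvable and Lipschitz in $\Phi$ on every horizon, and (a) follows in a few lines. No estimate on the adjoint variables is needed.
2. One estimate covers the major agent, the minor agents and all deviations.
3. We compare gradients instead of costs. Completing a square then finishes the proof, with no preliminary bound on deviations.

**The stronger conclusions.** Condition $(*)$ is dropped. Minor agents may deviate using full information. The error is the square of that in [1], and Section 4 shows that it is optimal.

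**Credit for ingredients.** The Hilbert-space view of LQ control is classical [7], and convex analysis is applied to unconstrained major–minor games in [8]. Contraction arguments through the best response appear in [9, 10]. The averaging by type in Lemma 2 follows [1, Lemma 6.2]. The quadratic expansion of a cost difference is used, for example, by Cong and Shi [11] in an unconstrained model without a major agent. They discard the quadratic term and obtain $O(N^{-1/2})$.

## 3. Proof of the theorem

Besides Itô's formula, we use three textbook facts.

**Projection** [12, Chapter 5]. Let $\mathcal C$ be a nonempty closed convex subset of a Hilbert space. For each $w$, exactly one $u\in\mathcal C$ satisfies $(u-w,v-u)\ge0$ for all $v\in\mathcal C$. This $u$ is the projection of $w$, and $w\mapsto u$ is $1$-Lipschitz.

**Linear equations** [7, Chapters 1 and 7]. A linear SDE, or a linear backward SDE in a Brownian filtration, with bounded coefficients and square-integrable data has a unique solution with finite norms as above.

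**The basic estimate.** If $dy=f\,dt+\sum_jg_j\,dW_j$ and $y(0)$ is deterministic, then the Cauchy–Schwarz and Doob inequalities give
$$\mathbb E\sup_{\tau\le t}|y(\tau)|^2\le3|y(0)|^2+3T\,\mathbb E\int_0^t|f|^2d\tau+12\sum_j\mathbb E\int_0^t|g_j|^2d\tau. \tag{5}$$
In particular, by Gronwall's lemma,
$$dy=(Ay+f)\,dt+(Cy+g)\,dW_i,\quad y(0)=0\quad\Longrightarrow\quad\|y\|_S\le c(\|f\|+\|g\|). \tag{6}$$

In Steps 1 and 2, constants depend only on $n,m,K$, the bounds in (H) and an upper bound for $T$. In Steps 3 and 4 they may also depend on the given solution of the consistency system. They never depend on $N$, the agent or the deviation.

### Step 1. The frozen system is a projection

Fix an agent $i$. For $\mathbb F$-progressive $h$ with $\|h\|<\infty$, let $Lh$ be the solution of
$$dy=(Ay+Bh)\,dt+(Cy+Dh)\,dW_i,\qquad y(0)=0.$$
The map $L$ is linear, and $\|Lh\|_S\le c\|h\|$ by (6).

**Lemma 1.** *For each $\Phi\in\mathcal S^0$, system (3) has a unique solution. The map $\Phi\mapsto u_i$ is $c$-Lipschitz from $\|\cdot\|_S$ to $\|\cdot\|$, and*
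$$\langle u_i,v-u_i\rangle_R+\langle e_i,L(v-u_i)\rangle_Q\ge0\qquad\text{for all }v\in\mathcal V_i. \tag{7}$$

*Proof.* We treat $i=0$ first, so that $z_0$ is already known when $i\ge1$.

Given any $u_i\in\mathcal U_i$, solve the linear equation (3a) and then (3b). Put $w=R^{-1}(B'p_i+D'q_i)$. For $y=Lh$, the drift of $p_i'y$ is $w'Rh+e_i'Qy$. Its stochastic integrals have mean zero, since each integrand is the product of a process with finite $\|\cdot\|_S$ and one with finite $\|\cdot\|$. Using $p_i(T)=-Ge_i(T)$, we get $\langle e_i,Lh\rangle_Q=-\langle w,h\rangle_R$. Hence the left side of (7) equals
$$\langle u_i-w,\ v-u_i\rangle_R. \tag{8}$$

The process $P_\Gamma w$ lies in $\mathcal U_i$, because the projection is continuous in $(R,w)$ and grows at most linearly in $w$. If $u_i=P_\Gamma w$, the integrand in (8) is nonnegative, so (7) holds for all $v\in\mathcal V_i$. Conversely, if (8) is nonnegative for all $v\in\mathcal U_i$, then $u_i=P_\Gamma w$ by uniqueness of the projection of $w$ onto $\mathcal U_i$. So solving (3) is the same as finding $u_i\in\mathcal U_i$ that satisfies (7) for all $v\in\mathcal U_i$.

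By linearity, $e_i=Lu_i+a$, where $a$ is the value of $e_i$ for the zero control. On the square-integrable $\mathbb F^i$-progressive processes, use the equivalent inner product
$$(u,v)=\langle u,v\rangle_R+\langle Lu,Lv\rangle_Q.$$
By the Riesz theorem there is $\hat u$ with $(\hat u,h)=-\langle a,Lh\rangle_Q$ for all such $h$. It depends linearly on $a$, and $(\hat u,\hat u)\le\|a\|_Q^2$. Condition (7) on $\mathcal U_i$ now reads
$$(u_i-\hat u,\ v-u_i)\ge0\qquad\text{for all }v\in\mathcal U_i.$$
Thus $u_i$ is the projection of $\hat u$ onto the nonempty closed convex set $\mathcal U_i$. It exists, is unique, and is Lipschitz in $a$.

For $i=0$, (6) shows that $a$ is Lipschitz in $\Phi$, and hence so are $u_0$ and $z_0$. For $i\ge1$, (6) shows that $a$ is Lipschitz in $(\Phi,z_0)$, and hence $u_i$ is Lipschitz in $\Phi$. ∎

### Step 2. Proof of (a)

For $1\le k\le K$, put $\mu_k=\mathbb E^0z_k$. For adapted processes, conditioning on $\mathcal F^0_t$ is the same as conditioning on $\mathcal F^0_T$, and this annihilates integrals against $W_k$. So (3a) gives the random ODE
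$$d\mu_k=(A_k\mu_k+B_k\mathbb E^0u_k+F_k\Phi+b_k)\,dt,\qquad\mu_k(0)=\xi_k. \tag{9}$$
By Lemma 1, solutions of the consistency system correspond bijectively to fixed points of the map $\Phi\mapsto\sum_k\pi_k\mu_k$ on $\mathcal S^0$.

Let $T\le1$, and let $\Delta$ denote the difference arising from two choices of $\Phi$. Equation (9) has no stochastic integral, so (5), Gronwall's lemma and Lemma 1 give
$$\|\Delta\mu_k\|_S^2\le cT\big(\|\Delta u_k\|^2+\|\Delta\Phi\|^2\big)\le cT\,\|\Delta\Phi\|_S^2.$$
The map is therefore a contraction for small $T$. ∎

### Step 3. One estimate for the finite game

Now let $T$ be arbitrary and let $\Phi$ satisfy (4). Let $\bar u_j,z_j,e_j$ be given by Lemma 1, and put $\delta=N^{-1/2}+\varepsilon_N\le2$.

Fix any agent $i\ge0$ and any $\mathbb F$-progressive $h$ with $\|h\|<\infty$. No constraint is imposed on $h$. Let $x_j$ be the states (1) under the controls $u_i=\bar u_i+h$ and $u_j=\bar u_j$ for $j\ne i$. Put
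$$e^N(h)=x_i-\rho x^{(N)}-\eta x_0.$$

**Lemma 2.** $\ \|e^N(h)-e_i-Lh\|_S\le c\,\delta\,(1+\|h\|)$.

*Proof.* Write $\kappa=1+\|h\|$.

The solution of (3) for agent $k$ is a function of $(W_0,W_k)$. By uniqueness, the solution for $j\in I_k$ is the same function of $(W_0,W_j)$. In particular $\|\bar u_j\|+\|e_j\|_S\le c$ for all $j$. Moreover, given $W_0$, the processes $\bar u_j-\mathbb E^0\bar u_k$, $j\in I_k$, are independent and centred. They are therefore orthogonal, so
$$\zeta_k:=\frac1N\sum_{j\in I_k}(u_j-\mathbb E^0\bar u_k)\qquad\text{satisfies}\qquad\|\zeta_k\|\le\frac c{\sqrt N}+\frac{\|h\|}N\le\frac{c\kappa}{\sqrt N}.$$

Apply (5) to (1), take the maximum over $j$, and use $\mathbb E|x^{(N)}|^2\le\max_j\mathbb E|x_j|^2$. Gronwall's lemma gives $\max_j\|x_j\|_S\le c\kappa$. Hence the diffusion coefficient $\Sigma_j$ of $x_j$ satisfies $\|\Sigma_j\|\le c\kappa$.

Put $\psi=x^{(N)}-\Phi$ and $s_k=\frac1N\sum_{j\in I_k}(x_j-\mu_k)$. By (4), (1) and (9),
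$$\psi=\sum_{k=1}^Ks_k+\sum_{k=1}^K\Big(\frac{N_k}N-\pi_k\Big)\mu_k,$$
$$ds_k=\Big(A_ks_k+B_k\zeta_k+\frac{N_k}NF_k\psi\Big)dt+\frac1N\sum_{j\in I_k}\Sigma_j\,dW_j,\qquad s_k(0)=0.$$
By (5), the function $\phi(t)=\sum_k\mathbb E\sup_{\tau\le t}|s_k(\tau)|^2$ satisfies
$$\phi(t)\le c\int_0^t\phi(\tau)\,d\tau+c\Big(\frac{\kappa^2}N+\varepsilon_N^2\Big).$$
Gronwall's lemma yields $\|\psi\|_S\le c\delta\kappa$.

Finally, $y=x_i-z_i-Lh$ starts at $0$ and satisfies
$$dy=(Ay+F\psi)\,dt+\big(Cy+\tilde F\psi+H(x_0-z_0)\big)dW_i,$$
$$e^N(h)-e_i-Lh=y-\rho\psi-\eta(x_0-z_0).$$
If $i=0$, the terms containing $x_0-z_0$ vanish, because $H=0$ and $\eta=0$. If $i\ge1$, then $x_0$ and $z_0$ have the same control, so $\|x_0-z_0\|_S\le c\|\psi\|_S$ by (6). In both cases (6) gives $\|y\|_S\le c\|\psi\|_S$, and the lemma follows. ∎

### Step 4. Proof of (b)

Since (1) is linear, $e^N(h)=e^N(0)+L_Nh$ for a linear map $L_N$. Apply Lemma 2 first with $h=0$. Then apply it to $\lambda h$, divide by $\lambda$, and let $\lambda\to\infty$. This gives
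$$\|e^N(0)-e_i\|_S\le c\delta,\qquad\|L_Nh-Lh\|_S\le c\delta\|h\|.$$
Since $\|e_i\|_S\le c$, $\|Lh\|_S\le c\|h\|$ and $\delta\le2$, there is a constant $c_1$ with
$$\big|\langle e^N(0),L_Nh\rangle_Q-\langle e_i,Lh\rangle_Q\big|\le c_1\delta\|h\|. \tag{10}$$

Let $v\in\mathcal V_i$ and $h=v-\bar u_i$. Expand (2), then use (10) and (7):
$$\begin{aligned}
\mathcal J_i(v,\bar u_{-i})-\mathcal J_i(\bar u)
&=\langle\bar u_i,h\rangle_R+\langle e^N(0),L_Nh\rangle_Q+\tfrac12\|h\|_R^2+\tfrac12\|L_Nh\|_Q^2\\
&\ge-c_1\delta\|h\|+\frac r2\|h\|^2\\
&\ge-\frac{c_1^2}{2r}\,\delta^2.
\end{aligned}$$
As $\delta^2\le2(N^{-1}+\varepsilon_N^2)$, the theorem is proved. ∎

## 4. Sharpness

Both examples are scalar and satisfy (A1)–(A4) of [1]. Costs that are not specified play no role.

**The rate is optimal.** Take $K=2$, $\pi=(\frac12,\frac12)$, $\Gamma_0=\mathbb R$, $\Gamma_1=\{1\}$, $\Gamma_2=\{-1\}$, and zero initial states. Let
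$$dx_0=u_0\,dt,\qquad dx_j=u_j\,dt+dW_j,\qquad\mathcal J_0=\tfrac12\|u_0\|^2+\tfrac12\mathbb E\big|x_0(T)-x^{(N)}(T)\big|^2.$$
Then $\Phi=0$ and $\bar u_0=0$. The average state is $X(t)=\pm2\varepsilon_Nt+\frac1N\sum_{j\ge1}W_j(t)$. It satisfies $\mathbb E[X(T)X(t)]\ge\mathbb E X(t)^2$.

The deviation $v=X/(1+T)$ is admissible in the sense of [1]. It lowers $\mathcal J_0$ by
$$\mathbb E[X(T)x_0(T)]-\tfrac12\|v\|^2-\tfrac12\mathbb E\,x_0(T)^2\ \ge\ \frac{\|X\|^2}{2(1+T)}=\frac1{2(1+T)}\Big(\frac{T^2}{2N}+\frac43T^3\varepsilon_N^2\Big).$$
So neither term of the error can be improved, for any $T>0$.

**The restriction on $T$ in (a) cannot be dropped.** Take $K=1$, $T=1$, $\Gamma_1=\mathbb R$, $x_0(0)=1$ and $x_j(0)=0$. Let
$$dx_0=4x^{(N)}dt,\qquad dx_j=u_j\,dt,\qquad\mathcal J_j=\tfrac12\|u_j\|^2+\tfrac12\mathbb E|x_j(1)-x_0(1)|^2.$$
In a solution of the consistency system, $u_1=p_1$ would be a martingale, with some mean $\nu$. Then $\mathbb Ez_1(t)=\nu t$ and $\mathbb Ez_0(1)=1+2\nu$. The terminal condition $p_1(1)=z_0(1)-z_1(1)$ gives $\nu=1+\nu$, which is impossible.

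## Appendix. The long-horizon criterion

This appendix is not used above. Theorem 5.2 of [1] gives a second sufficient condition for solvability, and part (b) applies to it directly. For completeness we reprove that condition. The method is the discounting argument of [1, 13], and no novelty is claimed.

For $y=(y_0,\dots,y_K)$, put $\bar y=\sum_{k\ge1}\pi_ky_k$. Let $f_1,f_2,\gamma,\chi$ bound, uniformly in time, the operator norms of
$$y\mapsto(F_k\bar y)_k,\qquad y\mapsto(\tilde F_k\bar y)_k,\qquad y\mapsto(C_ky_k)_k,\qquad y\mapsto(H_ky_0)_k,$$
respectively. Let $A_k+A_k'\le2\lambda^*I$ for all $k$, and let $\beta$ bound all $B_k$ and $D_k$.

**Proposition.** *Assume (H) and*
$$4\lambda^*+2f_1+\gamma^2+4(\gamma+\chi)^2+4f_2^2<0.$$
*Then the consistency system has a unique solution whenever $\beta^2/r$ is below a positive threshold that does not depend on $T$, $B$, $D$ or $R$.*

*Proof.* Put $g=\gamma+\chi+f_2$. By hypothesis we can choose $\lambda$ with
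$$2\lambda^*+2f_1+g^2<\lambda<-2\lambda^*-\gamma^2.$$
Write $|\cdot|_2$ for the $L^2(\Omega)$ norm, and put $\|y\|_\lambda^2=\int_0^Te^{-\lambda t}|y|_2^2\,dt$.

Given $u\in\mathcal U_0\times\dots\times\mathcal U_K$, solve the linear system (9) with $\Phi=\sum_k\pi_k\mu_k$. Then solve (3a) and (3b), and let $\Theta(u)$ be the right side of (3c). The fixed points of $\Theta$ correspond exactly to the solutions of the consistency system.

Consider differences arising from two inputs, stacked over $k=0,\dots,K$. Itô's formula and Young's inequality give constants $\epsilon,c>0$, independent of $T,\beta,r$, such that
$$\begin{aligned}
\tfrac d{dt}|\Delta z|_2^2&\le(2\lambda^*+2f_1)|\Delta z|_2^2+2\beta|\Delta z|_2|\Delta u|_2+\big(g|\Delta z|_2+\beta|\Delta u|_2\big)^2\\
&\le(\lambda-\epsilon)|\Delta z|_2^2+c\beta^2|\Delta u|_2^2,\\
-\tfrac d{dt}|\Delta p|_2^2&\le2\lambda^*|\Delta p|_2^2+2\gamma|\Delta p|_2|\Delta q|_2+c|\Delta p|_2|\Delta z|_2-|\Delta q|_2^2\\
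&\le-(\lambda+\epsilon)|\Delta p|_2^2-\epsilon|\Delta q|_2^2+c|\Delta z|_2^2.
\end{aligned}$$
Multiply by $e^{-\lambda t}$ and integrate. Since $\Delta z(0)=0$ and $|\Delta p(T)|_2\le c|\Delta z(T)|_2$, we obtain
$$\|\Delta p\|_\lambda^2+\|\Delta q\|_\lambda^2\le c\big(e^{-\lambda T}|\Delta z(T)|_2^2+\|\Delta z\|_\lambda^2\big)\le c\beta^2\|\Delta u\|_\lambda^2.$$
As $P_\Gamma$ is $1$-Lipschitz in the $R$-norm, $|\Delta\Theta|\le(\beta/r)(|\Delta p|+|\Delta q|)$. Thus $\Theta$ has Lipschitz constant at most $c\beta^2/r$ for $\|\cdot\|_\lambda$, and it is a contraction when $\beta^2/r$ is small. ∎
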